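\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\defn}[1]{\textbf{\textit{#1}}}

\title{\textbf{A shorter testimony from The Witness}\\[0.5ex]
\Large Antibody puzzles are $\Sigma_2$-complete, straight from CNF}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Abel et al.\ that the path-drawing
puzzles of the video game \textit{The Witness} are $\Sigma_2$-complete.
Like the original, it shows hardness for two antibodies with polyominoes, and
for a single antibody with polyominoes and antipolyominoes, on a rectangular
board with one start and one end. The original proof turns a formula into a
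planar circuit, the circuit into an edge-matching game, and the game into jigsaw
pieces. We remove all three steps: each variable and each clause becomes one
rectangle, to be packed into a histogram.
\end{abstract}

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c||c|c|}
\hline
clues & antibodies & nonrectangular clues & complexity & ref\\
\hline\hline
all types & any number & any number & $\in\Sigma_2$ & Thm~\ref{thm:upper}\\
polyominoes & 2 & 1 & $\Sigma_2$-complete & Thm~\ref{thm:two}\\
polyominoes, one antipolyomino & 1 & 3 & $\Sigma_2$-complete & Thm~\ref{thm:one}\\
\hline
\end{tabular}
\caption{The results of \cite{Witness} proved again here. The third column
counts the (anti)polyomino clues that are not rectangles, which is bounded in
our reductions.}
\label{tab:results}
\end{table}

\section{Introduction}

\textit{The Witness} is a 2016 video game whose puzzles ask the player to draw a
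path on a grid, subject to clues. Its complexity was studied by Abel et
al.~\cite{Witness} and, concurrently, by Kostitsyna et al.~\cite{EuroCG}.
Most clue types give NP-complete problems. The title result of~\cite{Witness}
is that one clue type, the antibody, raises the complexity to the second level of
the polynomial hierarchy, so that solvable puzzles lack short witnesses unless
the hierarchy collapses.

In this paper, we prove that result in full by a direct reduction;
Table~\ref{tab:results} lists its three parts. We do not revisit the
NP-completeness results or the algorithms of~\cite{Witness}. The only external
fact we use is the $\Sigma_2$-completeness of quantified satisfiability.

\paragraph{Witness puzzles.}
We use the rules of~\cite{Witness}. A \defn{board} is a rectangle of cells, each
holding at most one clue. The player draws a simple path along grid edges from a
start circle to an end cap. The path cuts the board into \defn{regions}, and it
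is a \defn{solution} if every region is satisfied.

A \defn{polyomino} or \defn{antipolyomino} clue displays a shape, given pixel by
pixel. All shapes in our reductions are connected and nonrotatable, so placing
one means translating it. Count a polyomino as $+1$ on each cell it covers, and
an antipolyomino as $-1$. If a region has any such clues, it must be possible to
place all of them in the plane so that, for some $i\in\{0,1\}$, the count is $i$
on every cell of the region and $0$ everywhere else. Without antipolyominoes,
this says that the polyominoes tile the region. The \defn{net area} of a set of
clues is its polyomino area minus its antipolyomino area; in a satisfied region
without antibodies it is either $0$ or the area of the region.

The remaining ordinary clues (broken edges, hexagons, triangles, squares, and
stars) appear only in the upper bound, where we need only that they can be
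checked in polynomial time given the path. The last clue type is the
\defn{antibody}.

\begin{definition}[\cite{Witness}]
To \defn{erase} a non-antibody clue is to delete it together with one antibody
of its region. A region with $a$ antibodies is satisfied when some way of erasing
$a$ clues meets the constraints of the \defn{surviving} clues, and no way of
erasing fewer than $a$ clues does.
\end{definition}

\paragraph{Previous proof.}
The only earlier proof we know is that of~\cite[Section~8 and
Appendix~A]{Witness}. It lays out a Boolean circuit in a grid with crossovers,
simulates the circuit by edge-matching tiles, adds a garbage area for unused
tiles, passes to signed colors, and writes these colors in binary as tabs and
pockets. Two separate families of interlocking polyominoes then produce the two
kinds of puzzle. We replace this chain with one packing instance
(Section~\ref{sec:framework}) that serves both reductions
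(Section~\ref{sec:antibodies}).

We keep the strategy of~\cite{Witness}: the path chooses the existential
variables, and the requirement that antibodies be necessary supplies the
universal quantifier. Also from that paper are the board-sized polyomino with a
single opening, the use of area to dictate what is erased, the holes that absorb
monominoes, the antipolyomino that cancels a ``kit'' of pieces, and the argument
for the upper bound. Our encoding of clauses is a geometric form of a familiar
reduction from satisfiability to scheduling jobs that each have several possible
intervals (see~\cite{NH,Spieksma} for that problem).

\section{Histogram Reduction Framework}
\label{sec:framework}

We reduce from the following problem, which is
$\Sigma_2$-complete~\cite{Stockmeyer,Wrathall}.

\begin{problem}[QSAT$_2$]
Given a CNF formula $\varphi(x_1,\dots,x_n;\,y)$, where $y$ is a list of further
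variables, is there an assignment $\alpha$ to $x_1,\dots,x_n$ for which
$\varphi(\alpha;y)$ is unsatisfiable?
\end{problem}

By adding unused variables, assume $n\ge3$. Form $\psi$ from $\varphi$ by adding
a new variable $z$ to every clause, and then appending the clause $(\neg z)$ and
the $n$ clauses $(x_i\vee\neg x_i)$. For every $\alpha$, the formula $\psi$ has a
satisfying assignment extending $\alpha$ exactly when $\varphi(\alpha;y)$ is
satisfiable. Setting $z$ to true satisfies all of $\psi$ except $(\neg z)$.

\subsection{Rectangles in a Histogram}

\paragraph{Blocks.}
Let $\psi$ have $m\ge4$ clauses and $v\ge4$ variables, and let $k=m+v$. Number the
clauses $1,\dots,m$ and the variables $m+1,\dots,k$. \defn{Block} $j$ is the
rectangle with height and width
\[
h_j=2(k+1-j),\qquad
w_j=\begin{cases} j & \text{if $j$ is a clause,}\\
m^2+j & \text{if $j$ is a variable.}\end{cases}
\]
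The point is that heights decrease while widths increase. We call the blocks of
the clauses $(x_i\vee\neg x_i)$ the \defn{selectors}, and the block of $(\neg z)$
the \defn{stopper}. Let $B$ be the total area of the blocks.

\paragraph{Slots.}
A \defn{slot} for block $j$ is a copy of it occupying rows $1,\dots,h_j$; refer to
Figure~\ref{fig:cavity}. Give each variable two slots, one for each of its
literals, and line up these $2v$ slots with one empty column between neighbors.
Within the columns of each literal's slot, put one slot for each clause containing
that literal, again with an empty column between neighbors. They fit because they
span less than $m^2+m$ columns. Let $A$ be the area of the union of all slots.
Counting only the literals' slots gives
\begin{equation}\label{eq:A}
A\ \ge\ 4v(m^2+m+1)\ \ge\ 4k+20 .
\end{equation}

\paragraph{Cavity.}
Shift the slots to begin in column $A+2B+1$, and let $L$ be the last column they
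use. The \defn{corridor} is row $0$ of columns $1,\dots,L$. Its first cell is the
\defn{door}, and its first $A+2B$ cells, which have nothing above them, are the
\defn{neck}. The \defn{cavity} $C$ is the union of the corridor and the slots, a
histogram of area $L+A$.

For an assignment $\alpha$, obtain $R_\alpha$ from $C$ by removing one slot of each
selector, namely the slot at the literal that $\alpha$ makes true. This is again a
histogram containing the whole corridor.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.3,font=\small]
\fill[gray!25] (0,-2) rectangle (43,12);
\fill[white] (0,0) rectangle (40,1);
\fill[white] (14,1) rectangle (26,3);
\fill[white] (28,1) rectangle (40,3);
\fill[white] (18,1) rectangle (21,7);
\fill[white] (29,1) rectangle (30,10);
\fill[white] (33,1) rectangle (37,5);
\fill[gray!80] (15,1) rectangle (16,10);
\draw[dashed] (14,1) rectangle (26,3);
\draw[dashed] (28,1) rectangle (40,3);
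\draw[dashed] (18,1) rectangle (21,7);
\draw[dashed] (29,1) rectangle (30,10);
\draw[dashed] (33,1) rectangle (37,5);
\draw[very thick] (0,1)--(14,1)--(14,3)--(15,3)--(15,1)--(16,1)--(16,3)
 --(18,3)--(18,7)--(21,7)--(21,3)--(26,3)--(26,1)--(28,1)--(28,3)--(29,3)
 --(29,10)--(30,10)--(30,3)--(33,3)--(33,5)--(37,5)--(37,3)--(40,3)--(40,0)--(0,0);
\fill (0,1) circle (0.4);
\draw[very thick] (0,0)--(-0.8,0);
\node at (7,2) {neck};
\node at (7,8) {frame};
\node at (15.5,11) {selector};
\node at (20,-1) {$x_i$};
\node at (34,-1) {$\neg x_i$};
\end{tikzpicture}
\caption{The slots at the two literals of $x_i$ (other variables omitted; not to
scale). The path outlines $R_\alpha$, where $\alpha$ makes $x_i$ true. The selector
leaves no room for the variable's block at $x_i$, so that block must go to
$\neg x_i$, where it obstructs the clause slots.}
\label{fig:cavity}
\end{figure}

\begin{lemma}\label{lem:slot}
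A block placed inside $C$ occupies one of its own slots, possibly lowered by one
row.
\end{lemma}

\begin{proof}
The column ranges of any two slots are nested or have a gap between them. Hence,
above the corridor, each maximal horizontal run of cells of $C$ is a row of a
single slot. If block $j$ has its top in row $r$, then $r\ge h_j-1\ge1$, so its top
row lies within a slot of some block $j'$. Now $w_{j'}\ge w_j$ gives $j'\ge j$, and
$h_{j'}\ge r\ge h_j-1$ gives $j'\le j$. So $j'=j$ and $r\in\{h_j-1,h_j\}$.
\end{proof}

\paragraph{Kit.}
The \defn{kit} consists of the blocks other than the selectors, $A$ monominoes,
and a horizontal \defn{bar} of height $1$ and length $L-B$. Its total area is
$L+A$ minus the area of the selectors, which equals $|R_\alpha|$ for every
$\alpha$. Let $Q$ be the horizontal strip of height $1$ whose area is that of the
bar plus that of the stopper. Then $B<L-B<|Q|\le L$, so $Q$ fits in the corridor
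and is larger than every kit piece.

\begin{lemma}\label{lem:kit}
For every assignment $\alpha$:
\begin{enumerate}
\item[(a)] the kit tiles $R_\alpha$ if and only if $\varphi(\alpha;y)$ is
satisfiable; and
\item[(b)] the kit tiles $R_\alpha$ after the bar and the stopper are replaced by $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given a satisfying assignment of $\psi$ extending $\alpha$, put each variable's
block in the slot of its false literal, each clause block of the kit in a slot at
a true literal, and the bar in the corridor. These pieces are disjoint and lie in
$R_\alpha$. The total area is right, so the monominoes fill the rest. For (b), do the
same with any extension of $\alpha$ making $z$ true, putting $Q$ in the corridor.

Conversely, take a tiling of $R_\alpha$ by the kit, and put the selectors in the
removed slots. All blocks now lie disjointly in $C$. By Lemma~\ref{lem:slot}, each
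covers the cells in row $1$ of one of its slots. Declare false the literal at which
each variable's block stands. No clause block can stand at a false literal, so this
assignment satisfies $\psi$. It extends $\alpha$ because of where the selectors
stand.
\end{proof}

\subsection{Drawing the Histogram}

In both reductions the board contains $C$, and the door is the only cell of $C$ on
the boundary. The start circle and the end cap are the two ends of the door's left
edge. The outline of $R_\alpha$, minus that edge, is a path $P_\alpha$ from start to
end whose two regions are $R_\alpha$ and its complement.

One polyomino clue is the \defn{frame} $F$: a connected set of board cells outside
$C$ that includes every neighbor of $C$ on the board and every boundary cell except
the door. It has the same bounding box as the board, so it has only one placement
on the board.

\begin{observation}\label{obs:boundary}
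Every region contains a boundary cell.
\end{observation}

\begin{proof}
Otherwise the outline of the region, which contains a cycle, would consist of path
edges.
\end{proof}

\begin{lemma}\label{lem:frame}
Suppose that a region $O$ contains all cells of $F$ but is not the whole board.
Then there is exactly one other region $X$; it contains the door and lies in $C$.
If moreover the selectors tile $O\cap C$, then $X=R_\alpha$ for some $\alpha$.
\end{lemma}

\begin{proof}
By Observation~\ref{obs:boundary}, any other region contains the door, and it
cannot leave $C$ without meeting $F$. For the second claim, apply
Lemma~\ref{lem:slot} to each selector. If one were lowered, then the top row of its
slot would belong to $X$ while being enclosed by $F$ and that selector,
contradicting that $X$ is connected. So each selector fills one of its two slots,
and these choices define $\alpha$.
\end{proof}

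\section{Antibodies}
\label{sec:antibodies}

\subsection{Positive Result}

\begin{theorem}\label{thm:upper}
Solving Witness puzzles with arbitrary clues is in $\Sigma_2$.
\end{theorem}

\begin{proof}
Given a path, a region, and a choice of erased clues, a placement of the surviving
(anti)polyominoes certifies that the constraints are met; everything else can be
checked directly. The placement can be taken to have polynomially bounded
coordinates, because any row or column meeting neither the board nor a piece's
bounding box can be deleted. A puzzle is therefore solvable exactly when
\textit{there exist} a path and, for each region, an erasure using all its
antibodies with a valid certificate, such that \textit{for all} regions, smaller
erasures, and candidate certificates, the check fails.
\end{proof}

\subsection{Negative Results}

Both puzzles below have polynomial size and can be built in polynomial time. In
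each, the neck holds the kit and three more clues, in consecutive cells starting
at the door. There is room, as these are at most $A+k+1\le A+2B$ clues.

\begin{theorem}\label{thm:two}
Solving Witness puzzles whose clues are polyominoes and two antibodies is
$\Sigma_2$-complete.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:upper}, it suffices to reduce from QSAT$_2$.

\paragraph{Puzzle.}
Let $D=2|C|$. The board has columns $1,\dots,4D$ and rows $-2D,\dots,2D$, and $F$ is
the complement of $C$. The neck holds the kit, $Q$, and two antibodies, with the
blocks first and the antibodies last. The clues for $F$ and the selectors go in cells
at distance at least $D$ from every boundary cell; such cells lie outside $C$.
The polyominoes other than $F$ have total area $|C|+|Q|\le D$.

\paragraph{Assignment $\to$ Witness solution.}
Suppose $\varphi(\alpha;y)$ is unsatisfiable, and draw $P_\alpha$. The frame and the
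selectors tile the outer region. In $R_\alpha$, erasing the bar and the stopper allows
a tiling, by Lemma~\ref{lem:kit}(b). The clues of $R_\alpha$ have area
$|R_\alpha|+|Q|$, so the only smaller erasure that leaves the right area is that of
$Q$ alone. It leaves the kit, which does not tile $R_\alpha$ by
Lemma~\ref{lem:kit}(a). So $P_\alpha$ is a solution.

\paragraph{Witness solution $\to$ assignment.}
Suppose that there is a solution although $\varphi(\alpha;y)$ is satisfiable for
every $\alpha$. Of the $n\ge3$ selectors, one survives. Its region $O$ reaches the
boundary and so has more than $D$ cells. The tiling of $O$ must therefore use $F$.
If $O$ were the whole board, erasing only $Q$ would allow a tiling, by
Lemma~\ref{lem:kit}(a). So there is a second region $X$, as in
Lemma~\ref{lem:frame}.

If $X$ missed a clue of the neck, it would be an initial segment of the neck,
containing more block clues than antibodies. A block would then survive in a region
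of height $1$, which is impossible. So $X$ contains all the neck's clues, and $O$ is
tiled by $F$ and the selectors. By Lemma~\ref{lem:frame}, $X=R_\alpha$ for some
$\alpha$. But then erasing only $Q$ allows a tiling of $X$, by
Lemma~\ref{lem:kit}(a), a contradiction.
\end{proof}

With one antibody, we add a polyomino and an antipolyomino of the same shape, made
by gluing the kit together. The antipolyomino can then cancel either its twin or the
kit. It might also cancel part of the frame; to rule this out, we line the boundary
with monominoes.

\begin{theorem}\label{thm:one}
Solving Witness puzzles whose clues are polyominoes, antipolyominoes, and one
antibody is $\Sigma_2$-complete, even with a single antipolyomino.
\end{theorem}

\begin{proof}
Again it suffices to reduce from QSAT$_2$.

\paragraph{Board.}
The board has columns $1,\dots,L+1$ and the $H=2k+9$ rows $-7,\dots,2k+1$.
By \eqref{eq:A}, $L>A\ge2H+2$. The number of boundary cells other than the door is
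$b=2L+2H-3\le3(L-1)$, so we can choose $b$ \defn{holes} among the cells in rows
$-2,-4,-6$ and columns $2,\dots,L$. Let $F$ be the board minus $C$ and the holes.
It is connected, and it contains four full rows, so $|F|>L+A=|C|$.

\paragraph{Glued kit.}
Set aside $2H+2$ monominoes of the kit, and place its other pieces side by side with
their bottoms in row $0$. Use the monominoes set aside to attach two \defn{masts}: a
new leftmost column in rows $0,\dots,H$, and a new rightmost column in rows
$-H,\dots,0$. The result is a polyomino $K$ that is tiled by the kit and is taller
than the board. It has the following property.
\begin{quote}
($*$) If $K'$ and $K''$ are translates of $K$ and $K'\setminus K''$ lies on the
board, then $K'=K''$.
\end{quote}
Indeed, if the shift from $K''$ to $K'$ has a horizontal component, then a whole mast
of $K'$ lies outside $K''$. If the shift is vertical and nonzero, then the leading ends
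of both masts lie outside $K''$. Either way, $K'\setminus K''$ has two cells $H$ rows
apart, and the board has only $H$ rows.

\paragraph{Puzzle.}
Let $G$ be a polyomino clue and $N$ an antipolyomino clue, both of shape $K$. The neck
holds the kit, $G$, the antibody, and $N$, with a monomino first and $N$ last. Every
boundary cell other than the door gets an additional monomino. The clues for $F$ and
the selectors go in nonboundary cells of row $-1$. The net area of all the clues
equals the area of the board.

\paragraph{Assignment $\to$ Witness solution.}
Suppose $\varphi(\alpha;y)$ is unsatisfiable, and draw $P_\alpha$. The frame, the
selectors, and the $b$ additional monominoes tile the outer region. In $R_\alpha$,
erase $G$; the kit then cancels $N$, with $i=0$. If nothing is erased, the net area is
$|R_\alpha|$, so a valid placement must have $i=1$. Every cell covered by $G$ but not
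by $N$ then lies in $R_\alpha$, so $G$ and $N$ coincide by ($*$), and the kit tiles
$R_\alpha$. This contradicts Lemma~\ref{lem:kit}(a). So the antibody is necessary, and
$P_\alpha$ is a solution.

\paragraph{Witness solution $\to$ assignment.}
Take a solution and a valid choice of erased clue. Call a region \defn{null} if its
surviving clues have net area $0$. In every other region, their net area equals the
area of the region. Summing over regions, the net area of the erased clue equals the
total area of the null regions. Hence the erased clue is a polyomino, and there is a
null region $X$.

By Observation~\ref{obs:boundary}, $X$ contains a monomino clue. This monomino
survives: otherwise $X$ would also contain the antibody, and would have area at least
$2$ although the erased clue has area $1$. So $X$ contains $N$, and its surviving
polyominoes, one of which is a monomino, have total area $|K|$. Since $|F|>|G|=|K|$,
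neither $F$ nor $G$ survives in $X$. But $G$ is taller than the board, so it cannot
survive in a region without $N$. Thus $G$ is the erased clue, and $F$ survives in a
region $O\ne X$, which has no antipolyomino and so contains all cells of $F$.

By Lemma~\ref{lem:frame}, $X$ is the only other region, lies in $C$, and contains the
door. As it also contains $N$, it contains all the neck's clues. So $O$ is tiled by
$F$, the selectors, and $b$ monominoes. Only monominoes fit in the $b$ holes, so the
selectors tile $O\cap C$, and $X=R_\alpha$ for some $\alpha$. If $\varphi(\alpha;y)$
were satisfiable, we could meet the constraints of $X$ with nothing erased, by placing
$G$ on $N$ and applying Lemma~\ref{lem:kit}(a). The antibody is necessary, so
$\varphi(\alpha;y)$ is unsatisfiable.
\end{proof}

\section{Open Problems}

In Theorem~\ref{thm:two}, the frame is the only polyomino that is not a rectangle. Do
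the puzzles remain $\Sigma_2$-complete with rectangles alone? Both reductions also use
boards and polyominoes of unbounded height. Does $\Sigma_2$-hardness survive on boards
with a constant number of rows, or with polyominoes of constant size?

\begin{thebibliography}{ABC$^+$20}

\bibitem[ABC$^+$20]{Witness}
Z.~Abel, J.~Bosboom, M.~Coulombe, E.~D. Demaine, L.~Hamilton, A.~Hesterberg,
J.~Kopinsky, J.~Lynch, M.~Rudoy, and C.~Thielen.
Who witnesses The Witness? Finding witnesses in The Witness is hard and sometimes
impossible. \textit{Theoretical Computer Science}, 839:41--102, 2020.
Preliminary version at FUN 2018. Section numbers refer to arXiv:1804.10193.

\bibitem[KLS$^+$18]{EuroCG}
I.~Kostitsyna, M.~L\"offler, M.~Sondag, W.~Sonke, and J.~Wulms.
The hardness of Witness puzzles.
In \textit{Proc.\ 34th European Workshop on Computational Geometry}, 2018.

\bibitem[NH82]{NH}
K.~Nakajima and S.~L. Hakimi.
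Complexity results for scheduling tasks with discrete starting times.
\textit{Journal of Algorithms}, 3(4):344--361, 1982.

\bibitem[Spi99]{Spieksma}
F.~C.~R. Spieksma.
On the approximability of an interval scheduling problem.
\textit{Journal of Scheduling}, 2(5):215--227, 1999.

\bibitem[Sto76]{Stockmeyer}
L.~J. Stockmeyer.
The polynomial-time hierarchy.
\textit{Theoretical Computer Science}, 3(1):1--22, 1976.

\bibitem[Wra76]{Wrathall}
C.~Wrathall.
Complete sets and the polynomial-time hierarchy.
\textit{Theoretical Computer Science}, 3(1):23--33, 1976.

\end{thebibliography}

\end{document}
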